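\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fb}{{\overline{\FF}}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sg}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
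\newcommand{\Ort}{\mathrm{O}}
\newcommand{\So}{\mathfrak{so}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\GM}{\Gamma(\cD,q,s,\underline{d})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Diags}{\mathbf{Diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weyl groups of fine gradings over arbitrary fields]{Weyl groups of fine gradings on simple Lie algebras of types $A$, $B$, $C$ and $D$ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
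The Weyl group of a grading consists of the permutations of homogeneous components that are induced by automorphisms. Elduque and Kochetov found these groups for fine gradings on the simple Lie algebras of types $A$, $B$, $C$ and $D$ other than $D_4$, over an algebraically closed field of characteristic not $2$, and only up to an extension for the outer gradings in type $A$. We remove both hypotheses on the field, expressing the Weyl group through the graded-division algebra attached to the grading. Over real closed fields the answer is explicit for every fine grading, including those in type $D_4$. Over algebraically closed fields we determine the extension in type $A$ and decide exactly when it splits. We also show that $\So_8(\CC)$ has $14$ fine gradings rather than $17$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{EK12}, Elduque and Kochetov computed the Weyl groups of fine gradings on the simple Lie algebras of series $A$, $B$, $C$ and $D$, except $D_4$, over an algebraically closed field of characteristic different from $2$. For the gradings of Type II in series $A$, they obtained a normal subgroup $N$ and the quotient by $N$, but not the extension. Over the complex numbers, these Weyl groups were also described by Yu in terms of compact groups \cite{Yu1}, as were those involving triality \cite{Yu2}. For other fields, Elduque, Kochetov and Rodrigo-Escudero \cite{EKR} constructed a family containing all fine gradings on central simple algebras with involution, gave an equivalence criterion for its members, and classified the fine gradings over real closed fields. Rodrigo-Escudero \cite{R20} studied automorphism groups of fine gradings on real associative algebras without involution. To our knowledge, the Weyl groups for the classical Lie algebras have not been determined over fields that are not algebraically closed, even over $\RR$.

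This paper determines them. For the forms of the classical simple Lie algebras of series $A$, $B$, $C$ and $D$, except $D_4$, over any field of any characteristic, we realize the Weyl group of each fine grading through a subgroup of a concrete semidirect product and describe its structure (Theorems \ref{th:main} and \ref{th:AI}). The input is a graded-division algebra $\cD$, which carries the arithmetic of the field. If $\cD$ has one-dimensional components, the answer reduces to equations between square classes (Theorem \ref{th:split_e}). Over a real closed field it reduces, for every fine grading, to conditions on signs (Theorem \ref{th:real}). The method also sharpens the result of \cite{EK12} in its own setting: the Weyl groups of Type II are always semidirect products (Theorem \ref{th:AII}), although they need not split over $N$, and we find exactly when they do (Theorem \ref{th:splitting}).

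For type $D_4$ we assume that the characteristic is not $2$. We find the Weyl groups of all fine gradings over algebraically closed and real closed fields. Over other fields we treat the gradings that are of Type II or remain fine over the algebraic closure; the other fine gradings in type $D_4$ are not covered. Here the known classification needs a correction. Three of the $17$ gradings listed in \cite{E10,EK15} come from quasitori that are not maximal, so there are $14$ fine gradings, and $11$ in characteristic $3$ (Theorem \ref{th:D4}). The earlier list in \cite{DMV} also has $14$ entries, but it is a different list, and it contains these three quasitori.

Section \ref{se:gen} fixes the terminology and recalls the passage from Lie algebras to algebras with involution, which are the subject of Section \ref{se:inv}. Sections \ref{se:A}, \ref{se:BCD} and \ref{se:D4} are devoted to series $A$, to series $B$, $C$ and $D$, and to type $D_4$, respectively.

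\section{Generalities on gradings}\label{se:gen}

The ground field $\FF$ is arbitrary, with algebraic closure $\Fb$. Algebras are finite-dimensional and grading groups are abelian. On an algebra with involution, the homogeneous components are required to be invariant under the involution. For an abelian group $T$, we write $T_{[n]}=\{t\in T\mid t^n=e\}$.

Let $\Gamma:\cA=\bigoplus_g\cA_g$ be a grading. We denote by $\Aut(\Gamma)$, $\Stab(\Gamma)$ and $\Diag(\Gamma)$ the groups of automorphisms of $\cA$ that, respectively, permute the components, preserve each of them, and act on each by a scalar.

\begin{df}
The \emph{Weyl group} of $\Gamma$ is $W(\Gamma)=\Aut(\Gamma)/\Stab(\Gamma)$. The grading $\Gamma$ is \emph{fine} if it has no proper refinement, and \emph{absolutely fine} if its scalar extension $\Gamma_\Fb$ is fine.
\end{df}

The universal group $U$ of $\Gamma$ is generated by the support, subject to the relations imposed by the nonzero products of components. It does not change under scalar extension, and $W(\Gamma)\subset W(\Gamma_\Fb)\subset\Aut(U)$. Its Cartier dual is a diagonalizable subgroupscheme $\Diags(\Gamma)$ of $\AAut(\cA)$, whose normalizer and centralizer in $\Aut(\cA)$ are $\Aut(\Gamma)$ and $\Stab(\Gamma)$. Fine gradings correspond to maximal diagonalizable subgroupschemes \cite[\S1.4]{EK13}. Hence an isomorphism of automorphism group schemes matches fine gradings and their Weyl groups. We will also use the following standard consequence of descent.

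\begin{lemma}\label{lm:twist}
Suppose that $\Diags(\Gamma)$ is its own centralizer in $\AAut(\cA)$. Let $\cF$ be the set of isomorphism classes of $U$-graded algebras that become isomorphic to $\cA$ over $\Fb$. Then $\cF$ is a torsor under $\Ext(U,\FF^\times)$, and $W(\Gamma_\Fb)$ acts on it by affine maps. The orbits are the equivalence classes, and the Weyl group of a member of $\cF$ is its stabilizer.
\end{lemma}

\begin{proof}
The automorphism group scheme of the $U$-graded algebra $\cA$ is $\Diags(\Gamma)$, so its forms are classified by $H^1(\FF,\Diags(\Gamma))=\Ext(U,\FF^\times)$. A normalized symmetric cocycle $\gamma$ acts by multiplying the product $\cA_a\times\cA_b\to\cA_{ab}$ by $\gamma(a,b)$. The group $W(\Gamma_\Fb)$ acts by relabeling components, compatibly with its action on cocycles. An automorphism of $U$ belongs to the Weyl group of a grading exactly when relabeling by it gives an isomorphic grading.
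\end{proof}

By a Lie algebra of type $A_r$, $B_r$, $C_r$ or $D_r$ we mean an algebra $\cL$ such that $\cL\otimes\Fb$ is simple and isomorphic to the Chevalley algebra of that type modulo its center. In characteristic $2$ this leaves $A_r$, $r\ge2$, and $D_r$. Exclude type $D_4$, and also type $A_2$ in characteristic $3$. Then
\begin{equation}\label{eq:transfer}
\AAut(\cL)\cong\AAut(\cR,\vphi)
\end{equation}
for some $(\cR,\vphi)$ that is central simple as an algebra with involution. Its center $\KK$ is either $\FF$ or a quadratic \'etale algebra on which $\vphi$ is nontrivial.

In characteristic not $2$, see \cite[\S6]{EKR} for \eqref{eq:transfer}; here $\cL$ is the derived algebra of the skew elements, modulo its center. In characteristic $2$, the scheme $\AAut(\cL\otimes\Fb)$ is smooth by \cite{KY}. By \cite{St}, it is therefore $\PGL_{r+1}\rtimes\ZZ_2$ for $A_r$, $r\ne3$, and $\mathrm{PGSp}_{2r}$ for $D_r$, $r\ge5$, and for $A_3=D_3$. So $\AAut(\cL)$ is the automorphism group scheme of its identity component, an adjoint group of type $A$ or $C$, and \eqref{eq:transfer} follows from \cite[\S26]{KMRT}.

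\section{Fine gradings on algebras with involution}\label{se:inv}

\subsection{Description of fine gradings}

We begin with a construction from \cite{E10,EKR}. Let $\cD$ be a graded-division algebra, with grading $\Gamma_0$ and support $T$, and let $H$ be its group of nonzero homogeneous elements. Let $x\mapsto\wb{x}$ be a degree-preserving involution that makes $\cD$ central simple as an algebra with involution, with center $\KK$. Fix $\delta=\pm1$ and put $H_\delta=\{d\in H\mid\wb{d}=\delta d\}$.

Let $k=q+2s\ge1$. Denote by $i\mapsto i'$ the permutation that fixes $1,\ldots,q$ and interchanges $q+2j-1$ with $q+2j$ for $j=1,\ldots,s$. Its centralizer in $\sg(k)$ is $\sg(q)\times W(s)$, where $W(s)=\ZZ_2^s\rtimes\sg(s)$. Choose $\underline{d}=(d_1,\ldots,d_q)$ with $d_i\in H_\delta$. For $i>q$, put $d_i=1$ if $i<i'$ and $d_i=\delta$ otherwise. Thus $\wb{d_i}=\delta d_{i'}$ for all $i$. Write $t_i=\deg d_i$, and let $\wt{G}$ be the abelian group generated by $T$ and symbols $g_1,\ldots,g_k$ with relations
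\begin{equation}\label{eq:rel}
g_1g_{1'}t_1^{-1}=\ldots=g_kg_{k'}t_k^{-1}.
\end{equation}

\begin{df}
Let $\cR=M_k(\cD)$ and $\vphi(X)=\Phi^{-1}({}^t\wb{X})\Phi$, where $\Phi=\sum_iE_{ii'}d_i$. We denote by $\GM$ the $\wt{G}$-grading on $(\cR,\vphi)$ given by $\deg(E_{ij}x)=g_i(\deg x)g_j^{-1}$, $x\in H$.
\end{df}

The involution preserves degrees because
\begin{equation}\label{eq:phi}
\vphi(E_{ij}x)=E_{j'i'}\,d_j^{-1}\wb{x}d_i.
\end{equation}
After removing repetitions, the relations \eqref{eq:rel} are linearly independent modulo $T$, so $T$ imbeds in $\wt{G}$. Killing $T$ and the common value in \eqref{eq:rel} gives the group $\ZZ_2^q\times\ZZ^s$. The images $\veps_i$ of the $g_i$ in this group are distinct, and $\veps_{i'}=-\veps_i$. Looking at coordinates, we see that
\begin{equation}\label{eq:roots}
\veps_a-\veps_b=\veps_i-\veps_j,\ i\ne j\quad\Longrightarrow\quad(a,b)=(i,j)\ \text{ or }\ (a,b)=(j',i').
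\end{equation}

Now consider any grading on a central simple algebra with involution $(\cR,\vphi)$. Unless $\KK\cong\FF\times\FF$ is graded trivially, a case postponed to Section \ref{se:A}, $\cR$ is graded-simple. By \cite[Theorem 3.1]{EKR}, we then have $\cR=\End_\cD(V)$, and $\vphi$ is the adjunction for a nondegenerate homogeneous hermitian or skew-hermitian form on $V$. Split off nonisotropic homogeneous vectors as long as possible, and then hyperbolic planes. This gives a Gram matrix $\Phi$ as above, so the grading is a coarsening of some $\GM$. If it is fine, it is equivalent to $\GM$.

We will need one case where $\GM$ is not fine.

\begin{lemma}\label{lm:notfine}
If $\mathrm{char}\,\FF\ne2$, $(q,s)=(2,0)$ and $d_2=\lambda d_1$ with $\lambda\in\FF^\times$, then $\GM$ is not fine.
\end{lemma}

\begin{proof}
The grading on $M_2(\FF)\otimes\cD$ is the tensor product of a $\ZZ_2$-grading and $\Gamma_0$. The first factor is refined by the $\ZZ_2^2$-grading with homogeneous generators $E_{11}-E_{22}$ and $\lambda E_{12}+E_{21}$, and both generators are fixed by $\vphi$.
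\end{proof}

\subsection{Weyl groups over an arbitrary field}

\begin{df}
A \emph{similitude} of $\cD$ is a map $\theta(x)=m\psi_0(x)$, with $m\in H$ and $\psi_0\in\Aut(\Gamma_0)$, that commutes with the involution. (Here $\Aut(\Gamma_0)$ refers to $\cD$ without involution.) We write $t_\theta=\deg m$, and $\alpha_\theta$ for the automorphism of $T$ induced by $\psi_0$. The group of similitudes is denoted by $\Sim(\cD)$.
\end{df}

Commuting with the involution means that $\wb{m}=m$ and
\begin{equation}\label{eq:m}
\wb{\psi_0(x)}\,m=m\,\psi_0(\wb{x})\quad\text{for all }x\in\cD.
\end{equation}
It follows that $\theta(\wb{a}xb)=\wb{\psi_0(a)}\,\theta(x)\,\psi_0(b)$. For $c\in H$, the \emph{congruence} $x\mapsto\wb{c}xc$ is a similitude.

\begin{lemma}\label{lm:sim}
Each $\psi_0\in\Aut(\Gamma_0)$ comes from a similitude, which is unique up to a factor in $\FF^\times$.
\end{lemma}

\begin{proof}
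The anti-automorphisms $x\mapsto\wb{\psi_0(x)}$ and $x\mapsto\psi_0(\wb{x})$ agree on $\KK$, so \eqref{eq:m} has an invertible solution by the Skolem--Noether theorem. They permute the components in the same way, so every homogeneous component of a solution is a solution, and we may take $m\in H$. Then $\wb{m}$ is also a solution, whence $\wb{m}=zm$ with $z\in\KK_e$ and $z\wb{z}=1$.

If $\KK_e\ne\FF$, we can make $z=1$ by Hilbert's Theorem 90. Otherwise $z=\pm1$; suppose $z\ne1$. If $\KK\neq\FF$, we multiply $m$ by a nonzero skew element of $\KK$, which is homogeneous. If $\KK=\FF$, then $x\mapsto m\psi_0(x)$ would interchange the spaces of symmetric and skew elements, whose dimensions differ. Uniqueness holds because symmetric central elements are scalars.
\end{proof}

The group $\Sim(\cD)$ acts on the set of congruence classes in $H_\delta$. To the class $x$ of an element $d$ we attach the subgroup
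\[
T_x=\{\deg c\mid c\in H,\ \wb{c}dc=d\}\subset T_{[2]}.
\]
Let $\Sigma$ be the multiset of the classes of $d_1,\ldots,d_q$, with multiplicities $m_x$. Put $\sg\Sigma=\prod_{x\in\Sigma}\sg(m_x)$ and $T_\Sigma=T_{[2]}\cap\bigcap_{x\in\Sigma}T_x$. Let $\Sim\Sigma$ be the stabilizer of $\Sigma$ in $\Sim(\cD)$. Let $\Sim_0\Sigma$ consist of the similitudes $\theta$ with $\alpha_\theta=\id$ for which there exists $u\in T$ such that $t_\theta=u^2$ and, for each $i\le q$, $\theta(d_i)=\wb{c_i}d_ic_i$ with $\deg c_i=u$. We will see that this is a normal subgroup of $\Sim\Sigma$, and we put
\[
\Aut\Sigma=\Sim\Sigma/\Sim_0\Sigma.
\]

As in \cite{EK12}, $T^{k-1}$ stands for the quotient of $T^k$ by the diagonal. The elements of $T^{k-1}\rtimes(\sg(k)\times\Aut(T))$ will be written as triples $(\underline{u},\pi,\alpha)$, where $\underline{u}=(u_1,\ldots,u_k)T$. They multiply as the substitutions
\begin{equation}\label{eq:subst}
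g_i\mapsto g_{\pi(i)}u_i,\qquad t\mapsto\alpha(t)\quad(t\in T).
\end{equation}

\begin{theorem}\label{th:main}
Let $\FF$ be any field and let $\Gamma=\GM$. Let $P$ be the set of triples $(\underline{u},\pi,\alpha)$, with $\pi\in\sg(q)\times W(s)$, for which there exists a similitude $\theta$ such that $\alpha_\theta=\alpha$ and
\begin{equation}\label{eq:P}
\begin{aligned}
&\theta(d_i)=\wb{c_i}\,d_{\pi(i)}c_i\ \text{ for some $c_i\in H$ of degree $u_i$}&&(i\le q),\\
&u_iu_{i'}=t_\theta&&(i>q).
\end{aligned}
\end{equation}
\begin{enumerate}
\item[1)] $P$ is a group, and \eqref{eq:subst} defines a surjection $P\to W(\Gamma)$. This is an isomorphism unless $(q,s)=(2,0)$ and $P$ contains $\zeta=((t_1,t_2)T,(12),\id)$. In that case the kernel is $\langle\zeta\rangle\cong\ZZ_2$.
\item[2)] There is an exact sequence
\[
1\to\Big(\prod_{x\in\Sigma}\big(T_x^{m_x}\rtimes\sg(m_x)\big)\times\big(T^s\rtimes W(s)\big)\Big)\Big/T_\Sigma\to P\to\Aut\Sigma\to1,
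\]
where $T_\Sigma$ is imbedded diagonally, the symmetric groups permute the factors, and $\ZZ_2^s\subset W(s)$ acts on $T^s$ by inverting the factors.
\end{enumerate}
\end{theorem}

\begin{proof}
Composing $\theta$ with a congruence, we see that the definition of $P$ does not depend on the representative of $\underline{u}$.

1) We first describe $\Aut(\Gamma)$. This step follows \cite{EK12} and is a case of the equivalence criterion in \cite[\S5]{EKR}; we include the short computation. Let $\psi\in\Aut(\Gamma)$. It preserves $\cR_e=\bigoplus_iE_{ii}\cD_e$, so $\psi(E_{ii})=E_{\pi(i)\pi(i)}$ for a permutation $\pi$. Since $\vphi(E_{ii})=E_{i'i'}$, we have $\pi\in\sg(q)\times W(s)$. Define $c_i\in H$ and $\psi_0\in\Aut(\Gamma_0)$ by $\psi(E_{i1})=E_{\pi(i)\pi(1)}c_i$ and $\psi(E_{11}x)=E_{\pi(1)\pi(1)}\psi_0(x)$. Then
\begin{equation}\label{eq:psi}
\psi(X)=\Psi\psi_0(X)\Psi^{-1},\qquad\Psi=\sum_iE_{\pi(i)i}\,c_i.
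\end{equation}
For any map of this form, put $b_i=\wb{c_i}\,d_{\pi(i)}c_{i'}\psi_0(d_i)^{-1}$. By \eqref{eq:phi}, $\psi\vphi$ and $\vphi\psi$ agree on $E_{ij}x$ if and only if $b_j\psi_0(\wb{x})=\wb{\psi_0(x)}\,b_i$. So $\psi$ commutes with $\vphi$ if and only if all $b_i$ are equal to one element $m$, which satisfies \eqref{eq:m}. With $\theta=m\psi_0$, we then have
\begin{equation}\label{eq:iso}
\wb{c_i}\,d_{\pi(i)}c_{i'}=\theta(d_i)\ \text{ for all }i,\qquad\text{that is,}\qquad{}^t\wb{\Psi}\Phi\Psi=\theta(\Phi).
\end{equation}
Apply the involution to the $i$-th equation and compare with the $i'$-th. This gives $\wb{m}=m$, so $\theta$ is a similitude.

Let $\cG$ be the set of all pairs $(\Psi,\theta)$ satisfying \eqref{eq:iso}, with $\Psi$ as in \eqref{eq:psi} and $\theta\in\Sim(\cD)$. It is a group under $(\Psi,\theta)(\Psi',\theta')=(\Psi\psi_0(\Psi'),\theta\theta')$. Setting $u_i=\deg c_i$ and $\alpha=\alpha_\theta$, we get a homomorphism $\rho\colon(\Psi,\theta)\mapsto(\underline{u},\pi,\alpha)$. Its image is $P$. Indeed, for $i\le q$, \eqref{eq:iso} is the first line of \eqref{eq:P}. For $q<i<i'$, we may choose $c_i$ freely and solve for $c_{i'}$, which has degree $t_\theta u_i^{-1}$; the $i'$-th equation follows by applying the involution.

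Taking degrees in \eqref{eq:iso}, we get $u_iu_{i'}t_{\pi(i)}=t_\theta\alpha(t_i)$. Hence \eqref{eq:subst} respects \eqref{eq:rel} and defines an automorphism of $\wt{G}$. The map \eqref{eq:psi} moves the components according to this automorphism. Thus $\cG$ maps onto $\Aut(\Gamma)$, and the induced map onto $W(\Gamma)$ factors through $P$.

A triple acts trivially on the support if and only if $\alpha=\id$ and $g_{\pi(i)}u_ig_i^{-1}$ does not depend on $i$. If $\pi=\id$, this means that the triple is trivial. If $\pi(i)\ne i$ for some $i$, then \eqref{eq:roots} gives $\pi(i)=j'$ for all $j\ne i$, which forces $(q,s)=(2,0)$. The condition then reads $u_2u_1^{-1}=g_2^2g_1^{-2}=t_2t_1^{-1}$, so the triple is $\zeta$.

2) The projection $\cG\to\Sim(\cD)$ has image $\Sim\Sigma$, and it maps $\ker\rho$ onto $\Sim_0\Sigma$. Let $\cG_0$ be its kernel. Then $P/\rho(\cG_0)\cong\cG/(\cG_0\ker\rho)\cong\Aut\Sigma$.

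To compute $\rho(\cG_0)$, rescale the basis of $\cD^k$ by elements of $H$ so that congruent $d_i$, $i\le q$, become equal. For $\theta=\id$, conditions \eqref{eq:P} now say that $\pi\in\sg\Sigma\times W(s)$, that $u_i\in T_x$ if $i\le q$ and $d_i\in x$, and that $u_{i'}=u_i^{-1}$ if $i>q$. These data form the product displayed in the statement, and this product meets the diagonal of $T^k$ in $T_\Sigma$.
\end{proof}

\subsection{The case $\cD_e=\FF$}

Assume that $\mathrm{char}\,\FF\ne2$ and $\cD=\bigoplus_{t\in T}\FF X_t$. Write $\wb{X_t}=\eta(t)X_t$ and $X_uX_v=\beta(u,v)X_vX_u$. Then $\beta(u,v)=\eta(uv)\eta(u)\eta(v)=\pm1$. Hence $X_t^2$ is central and symmetric, so it is a scalar, and $T$ is an elementary $2$-group. The radical of $\beta$ is the support of $\KK$. It is either trivial or generated by an element $h$ with $\eta(h)=-1$. Define maps $T\to\FF^\times/(\FF^\times)^2$ by
\[
\mu(u)=X_u^2,\qquad\nu_i(u)=\mu(u)\eta(u)\beta(u,t_i)\quad(i\le q).
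\]
As $c$ runs through the elements of degree $u$, the scalar $\wb{c}d_icd_i^{-1}$ runs through the square class $\nu_i(u)$. So $\nu_i$ is a homomorphism, and its kernel is the group $T_x$ attached to $d_i$.

The algebra $\cD$ is presented by the squares and the commutation relations of the $X_t$, with $t$ in a basis of $T$. Therefore $W(\Gamma_0)$ is the group $\Aut(T,\beta,\mu)$ of automorphisms preserving $\beta$ and $\mu$. For each $\alpha$ in this group, fix a similitude $\theta_\alpha$ inducing it.

For every $\alpha\in\Aut(T,\beta)$, there is a unique $t_\alpha\in T$ such that the map
\[
t\mapsto\alpha\cdot t:=t_\alpha\alpha(t)
\]
preserves $\eta$. Existence follows from Lemma \ref{lm:sim} applied over $\Fb$, and uniqueness holds because no nontrivial translation preserves $\eta$. In particular, $t_\theta=t_\alpha$ whenever $\alpha_\theta=\alpha$. For $\KK=\FF$, this is the \emph{twisted action} of \cite[Definition 3.9]{EK12}.

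\begin{theorem}\label{th:split_e}
Let $\mathrm{char}\,\FF\ne2$ and let $\Gamma=\GM$ be fine, with $\cD_e=\FF$. Then $\Stab(\Gamma)=\Diag(\Gamma)$, and $W(\Gamma)$ is the group of triples $(\underline{u},\pi,\alpha)$, with $\pi\in\sg(q)\times W(s)$ and $\alpha\in\Aut(T,\beta,\mu)$, that satisfy the following conditions:
\begin{enumerate}
\item[(a)] $t_{\pi(i)}=\alpha\cdot t_i$ for $i\le q$, and $u_iu_{i'}=t_\alpha$ for $i>q$;
\item[(b)] if $\lambda_i\in\FF^\times$ are defined by $\theta_\alpha(d_i)=\lambda_id_{\pi(i)}$, then there exist $\lambda\in\FF^\times$ and $\chi\in\Hom(T,\{\pm1\})$ such that
\[
\lambda_i\,\nu_{\pi(i)}(u_i)=\lambda\,\chi(t_i)\ \text{ in }\FF^\times/(\FF^\times)^2\quad\text{for all }i\le q.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\Stab(\Gamma_0)$ consists of the characters $\chi$ of $T$, and they commute with the involution. By Lemma \ref{lm:sim}, the similitudes inducing $\alpha$ are the maps $\lambda\theta_\alpha\chi$. So \eqref{eq:P} becomes (a) and (b). If $\zeta\in P$, then $t_1=t_2$ by (a), contrary to Lemma \ref{lm:notfine}. Hence $W(\Gamma)=P$.

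It follows that an element of $\Stab(\Gamma)$ has the form \eqref{eq:psi} with $\pi=\id$, $c_i\in\FF^\times$ and $\psi_0$ a character. It acts by a scalar on $\cR_t$ for $t\in T$. By \eqref{eq:roots}, any other component is spanned by an eigenvector $E_{ij}X_t$ and its image under $\vphi$, so the action there is scalar too.
\end{proof}

\begin{remark}\label{rm:abs}
In characteristic not $2$, this theorem covers every absolutely fine $\Gamma$ with $\KK_e=\FF$. Indeed, $\Gamma_\Fb$ satisfies its hypotheses and has an $\FF$-form with $\cD_e=\FF$. Centralizers of diagonalizable subgroupschemes in smooth groups are smooth, so Lemma \ref{lm:twist} applies. Twisting by a cocycle does not change $\cR_e\cong\FF^k$.
\end{remark}

\subsection{Real closed fields}

We write $\RR$ for any real closed field and $\CC$ for its algebraic closure. By the list of fine gradings in \cite[\S4]{EKR}, if $\GM$ is fine over $\RR$, then one of the following holds:
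\begin{itemize}
\item[(R)] $\cD_e=\RR$;
\item[(C)] $\cD_e=\KK\cong\CC$, and $T$ is not an elementary $2$-group.
\end{itemize}
In case (R), $\mu\colon T\to\{\pm1\}$ is a quadratic form with polar form $\beta$, and $W(\Gamma_0)=\Ort(T,\mu)$. In case (C), $\cD=\bigoplus_t\CC X_t$ is determined as a complex graded algebra by its commutation factor $\beta$, which is nondegenerate. The conjugate algebra has factor $\beta^{-1}\ne\beta$. So $W(\Gamma_0)$ consists of the automorphisms of $T$ that send $\beta$ to $\beta^{\pm1}$ (cf.\ \cite{R20}).

In both cases, for $d\in H_\delta$ and $c\in H$ of degree $u\in T_{[2]}$, the element $\wb{c}dc$ is a real multiple of $d$. The sign of this multiple defines a character $\nu_d$ of $T_{[2]}$. We write $\nu_i=\nu_{d_i}$, as before, and call an index $i\le q$ \emph{definite} if $\nu_i=1$.

\begin{lemma}\label{lm:real}
We have $\nu_d=\nu_{d'}$ if and only if $d'$ is congruent to $d$ or $-d$. The elements $d$ and $-d$ are congruent if and only if $\nu_d\ne1$.
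\end{lemma}

\begin{proof}
Let $t=\deg d$ and $t'=\deg d'$. Since $\wb{c}dc=\beta(t,u)\wb{c}cd$, the equality $\nu_d=\nu_{d'}$ means that $t't^{-1}$ is orthogonal to $T_{[2]}$. In case (C), this says that $t't^{-1}$ is a square. In case (R), it says that $t=t'$, because $\eta(t)=\eta(t')$. In either case it says that $d'$ is congruent to a real multiple of $d$. The last assertion follows from the definition of $\nu_d$.
\end{proof}

Thus the definite indices fall into two sets, $I_+$ and $I_-$, according to the congruence class of $d_i$. Either set may be empty.

\begin{theorem}\label{th:real}
Let $\Gamma=\GM$ be fine over $\RR$. Let $A$ be the group of pairs $(\pi,\alpha)\in\sg(q)\times W(\Gamma_0)$ such that $\nu_{\pi(i)}\circ\alpha=\nu_i$ for all $i\le q$ and $\pi$ preserves or interchanges $I_+$ and $I_-$. Then $W(\Gamma)=P$, and forgetting $\underline{u}$ gives an exact sequence
\[
1\to M\to W(\Gamma)\to A\times W(s)\to1.
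\]
\begin{enumerate}
\item[1)] In case \textup{(R)}, $W(\Gamma)$ is given by Theorem \ref{th:split_e}. The group $M\subset T^{q+s-1}$ is defined by the condition that $\nu_i(u_i)=\lambda\chi(t_i)$, $i\le q$, for some sign $\lambda$ and character $\chi$.
\item[2)] In case \textup{(C)}, fix a similitude $\theta$ inducing $\alpha$. A triple $(\underline{u},\pi,\alpha)$ belongs to $W(\Gamma)$ if and only if $\underline{u}$ has a representative such that $u_iu_{i'}t_{\pi(i)}=t_\theta\alpha(t_i)$ for all $i$ and the real numbers $\wb{X_{u_i}}\,d_{\pi(i)}X_{u_i}\theta(d_i)^{-1}$, $i\le q$, have the same sign. The group $M$ is the quotient of
\[
\{(u_1,\ldots,u_q)\in T_{[2]}^q\mid\nu_1(u_1)=\ldots=\nu_q(u_q)\}\times T^s
\]
by its intersection with the diagonal copy of $T_{[2]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any similitude we have $\nu_{\theta(d)}\circ\alpha_\theta=\nu_d$. If $\zeta\in P$, this gives $\nu_1=\nu_2$, contrary to Lemmas \ref{lm:real} and \ref{lm:notfine}. So $W(\Gamma)=P$. By Lemma \ref{lm:real}, $\theta$ and $-\theta$ act in the same way on the classes with $\nu_d\ne1$, namely through $\alpha_\theta$. If there are classes with $\nu_d=1$, then there are two of them; one of $\pm\theta$ fixes them and the other interchanges them. Hence the image of $P$ is $A\times W(s)$.

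Part 1) follows from Theorem \ref{th:split_e} with $\theta_{\id}=\id$. In case (C), an element of $\Stab(\Gamma_0)$ is $\CC$-linear because $\beta\ne\beta^{-1}$, so it is the conjugation by an element of $H$. By Lemma \ref{lm:sim}, every similitude inducing $\alpha$ is then the composition of $\pm\theta$ with a congruence. Congruences only change the representative of $\underline{u}$, so \eqref{eq:P} gives the stated test. Taking $\pi=\id$ and $\theta=\id$, we get $M$.
\end{proof}

\section{Series $A$}\label{se:A}

For type $A_1$, the algebra $\cR$ in \eqref{eq:transfer} is a quaternion algebra with its standard involution, and Section \ref{se:inv} applies. For higher rank we have $\KK\ne\FF$, and a grading is of \emph{Type I} if $\KK$ is graded trivially and of \emph{Type II} otherwise. Theorems \ref{th:main} and \ref{th:real} cover all fine gradings of Type II, and also those of Type I if $\KK$ is a field. Over $\RR$, these are cases (R) and (C), respectively.

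\subsection{Weyl groups of Type I gradings on inner forms}

Let $\cR=\cB\times\cB^{\mathrm{op}}$, with the exchange involution and trivially graded center. A fine grading comes from $\cB=M_k(\cD)$, where $\cD$ is a central simple graded-division algebra and $\deg(E_{ij}x)=g_i(\deg x)g_j^{-1}$, with no relations among the $g_i$ (see \cite[\S4]{EKR}). Let $W^\pm(\cD)$ be the group of pairs $(\alpha,\epsilon)\in\Aut(T)\times\{\pm1\}$ such that $\alpha$ is induced by an automorphism of $\cD$ if $\epsilon=1$, and by an anti-automorphism if $\epsilon=-1$.

\begin{theorem}\label{th:AI}
Over any field, the Weyl group of this grading is
\[
\big(T^{k-1}\rtimes(\sg(k)\times W^\pm(\cD))\big)/Z,
\]
where $(\alpha,\epsilon)$ acts on each factor $T$ by $t\mapsto\alpha(t)^\epsilon$. The group $Z$ has order $2$ if $k\le2$ and $(\id,-1)\in W^\pm(\cD)$, and it is trivial otherwise.
\end{theorem}

\begin{proof}
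The automorphisms of $(\cR,\vphi)$ correspond to the automorphisms and anti-automorphisms of $\cB$. As in the derivation of \eqref{eq:psi}, those that permute the components are $X\mapsto\Psi\psi_0(X)\Psi^{-1}$ and $X\mapsto\Psi\psi_0({}^tX)\Psi^{-1}$. Here $\Psi$ is any monomial matrix over $H$, and $\psi_0$ is any automorphism, respectively anti-automorphism, of $\cD$ that permutes the components. They act on degrees by $g_i\mapsto(g_{\pi(i)}u_i)^\epsilon$ and $t\mapsto\alpha(t)$. For $\epsilon=1$, the action on the support is trivial only if $(\underline{u},\pi,\alpha)$ is trivial. For $\epsilon=-1$, it is trivial if and only if $\alpha=\id$ and $g_ig_{\pi(i)}u_i$ is independent of $i$. This has no solution for $k\ge3$ and exactly one solution $(\underline{u},\pi)$ for $k\le2$.
\end{proof}

Over $\RR$, fineness forces $\cD_e=\RR$ and $k\ge3$ \cite[\S4]{EKR}. Then $T$ is an elementary $2$-group and $\cD$ has a degree-preserving involution, so the Weyl group is $\big(T^{k-1}\rtimes(\sg(k)\times\Ort(T,\mu))\big)\times\ZZ_2$.

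\subsection{Weyl groups of Type II gradings over algebraically closed fields}

Let $\FF=\Fb$ and $\mathrm{char}\,\FF\ne2$. Consider the fine grading $\Gamma_A^{\mathrm{(II)}}(S,q,s,\tau)$ on $\mathfrak{psl}_n(\FF)$ from \cite[Definition 4.4]{EK12}, where $n\ge3$, and $n\geq 4$ in characteristic $3$. Here $S=\ZZ_2^{2r}$ is the support of a Pauli grading on $\cD_0=M_{2^r}(\FF)$, and $\tau=(\tau_1,\ldots,\tau_q)\in S^q$. The grading is obtained by splitting the components of a grading on $M_k(\cD_0)$ into eigenspaces of $\vphi_1(X)=\Phi_1^{-1}({}^tX)\Phi_1$, where $\Phi_1=\sum_{i\le q}E_{ii}X_{\tau_i}+\sum_{i>q}E_{ii'}$.

We pass to the model with an involution of the second kind, as in \cite{EKR}. Let $\KK=\FF\times\FF$, with $z=(1,-1)$ of degree $h$. Let $\cD=\cD_0\otimes\KK$, with the involution that is the transpose on $\cD_0$ and sends $z$ to $-z$. Thus $T=S\times\langle h\rangle$. Take $\delta=1$, and let $d_i$ be whichever of $X_{\tau_i}$ and $X_{\tau_i}z$ is symmetric.

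The skew elements of $\cR$ are the pairs $(X,-\vphi_1^{-1}(X))$, and we identify such a pair with $X$. Take a character $\chi$ of $\wt{G}$ with $\chi(h)=-1$ that is trivial on $S$ and on the $g_i$, $i>q$. It acts as the negative of the adjunction for ${}^t\Phi_1\,\diag(\chi(g_i))^{-1}$. This matrix is congruent to $\Phi_1$ by a diagonal matrix with scalar blocks. So $\GM$ yields $\Gamma_A^{\mathrm{(II)}}(S,q,s,\tau)$.

The twisted action of $\Aut(T,\beta)$ descends to $T/\langle h\rangle=S$. It remains faithful there because $\eta(th)=-\eta(t)$. Comparing orders, we see that it identifies $\Aut(T,\beta)$ with the affine symplectic group of $S$. Congruence classes in $H_1$ correspond to the points of $S$. Hence our $\Aut\Sigma$ is the stabilizer of the multiset $\{\tau_1,\ldots,\tau_q\}$ in the affine symplectic group, which is denoted by $\Aut^*\Sigma$ in \cite{EK12}.

\begin{theorem}\label{th:AII}
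The Weyl group of $\Gamma=\Gamma_A^{\mathrm{(II)}}(S,q,s,\tau)$ consists of the triples satisfying condition \textup{(a)} of Theorem \ref{th:split_e}, with $T=S\times\langle h\rangle$. In particular,
\[
W(\Gamma)\cong\big(T^{q+s-1}\rtimes(\sg\Sigma\times W(s))\big)\rtimes\Aut\Sigma.
\]
\end{theorem}

\begin{proof}
All scalars are squares, so $\mu$ is trivial and (b) always holds. The triples with $\alpha=\id$ form the first factor. For $\alpha\in\Aut\Sigma$, let $\pi_\alpha\in\sg(q)$ be the permutation that satisfies (a) and preserves the order of the indices with a given $\tau_i$. Put $u_i=t_\alpha$ if $i>i'$, and $u_i=e$ otherwise. Since $t_{\alpha\alpha'}=t_\alpha\alpha(t_{\alpha'})$, the triples $(\underline{u},\pi_\alpha,\alpha)$ form a complement.
\end{proof}

The triples $(\underline{u},\id,\id)$ with all $u_i\in\langle h\rangle$ are represented by conjugations by diagonal matrices with scalar blocks. There are $2^{q+s-1}$ of them, so they form the normal subgroup $N$ of \cite[Theorem 4.7]{EK12}.

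By a \emph{quadratic form} we now mean a function $\kappa\colon S\to\{\pm1\}$ with polar form $\beta$. A group of affine maps \emph{preserves} $\kappa$ if $\kappa\circ b=\kappa$ for each of its elements $b$. It preserves $\kappa$ \emph{up to sign} if each $\kappa\circ b$ is $\kappa$ or $-\kappa$.

\begin{theorem}\label{th:splitting}
The subgroup $N$ has a complement in $W(\Gamma)$ if and only if the relevant condition below holds:
\begin{enumerate}
\item[1)] for $s\ge2$: $\Aut\Sigma$ preserves some quadratic form;
\item[2)] for $s=1$: for each $i$, the stabilizer of $\tau_i$ in $\Aut\Sigma$ preserves some quadratic form;
\item[3)] for $s=0$ and $q$ odd: for all $i\ne j$, the subgroup of $\Aut\Sigma$ fixing both $\tau_i$ and $\tau_j$ preserves some quadratic form;
\item[4)] for $s=0$ and $q$ even: $\Aut\Sigma$ preserves some quadratic form up to sign.
\end{enumerate}
\end{theorem}

\begin{proof}
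We write $T$ additively. The linear functionals $\chi\colon T\to\ZZ_2$ with $\chi(h)=1$ correspond bijectively to the quadratic forms, by $\kappa=(-1)^\chi\eta$. We have $\kappa(\alpha\cdot t)=(-1)^{\chi(t_\alpha)+\chi(\alpha(t))}\eta(t)$. So $\alpha$ preserves $\kappa$ up to sign if and only if $\chi\circ\alpha=\chi$, and then the sign is $(-1)^{\chi(t_\alpha)}$. The sign is $+1$ if $\alpha$ has a fixed point in $S$.

Let $E$ be the quotient of $\ZZ_2^{q+s}$ by the diagonal, with standard generators $e_i$. The triples $(\underline{u},\id,\id)$ form the abelian normal subgroup $M=T\otimes E$, and $N=h\otimes E$. Let $A$ be the group of pairs $(\pi,\alpha)\in\sg(q)\times\Aut\Sigma$ with $t_{\pi(i)}=\alpha\cdot t_i$. We imbed it in $W(\Gamma)$ by choosing $\underline{u}$ as in the previous proof. It acts on $T$ through $\alpha$ and on $E$ through $\pi$, fixing the last $s$ generators. By a \emph{retraction} we mean a linear map $p\colon T\otimes E\to E$ with $p(h\otimes v)=v$ for all $v\in E$.

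Suppose that $C$ is a complement. Then $C\cap M$ is a complement to $N$ in $M$, and it is normal in $NC=W(\Gamma)$. So it is the kernel of an $A$-equivariant retraction $p$. For distinct $i,j\le q+s$, define $f_{ij}\colon E\to\ZZ_2$ by $f_{ij}(v)=v_i+v_j$, and put
\[
\chi_{ij}(t)=f_{ij}(p(t\otimes e_i)).
\]
Then $\chi_{ij}(h)=1$, and $\chi_{ij}$ is invariant under the subgroup of $A$ that fixes $i$ and $j$. This gives the condition in 3), and, with $j=q+1$, the one in 2). In case 4), let $\chi(t)$ be the trace of $v\mapsto p(t\otimes v)$. It is $A$-invariant, and $\chi(h)=q-1=1$.

In case 1), take $i=q+1$ and $j=q+2$. Then $\chi=\chi_{ij}$ is $A$-invariant, and it remains to prove that $\chi(t_\alpha)=0$. Let $a=(\pi,\alpha)\in A$, and let $w\in W(s)$ transpose the first hyperbolic pair. Then $w$ centralizes $M$, and \eqref{eq:subst} gives $[a,w]=t_\alpha\otimes e_i$. Choose $n,n'\in N$ with $na,n'w\in C$. Their commutator is
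\[
t_\alpha\otimes e_i+(a-1)n'\in C\cap M=\ker p.
\]
Since $f_{ij}$ is $A$-invariant, applying $f_{ij}\circ p$ gives $\chi(t_\alpha)=0$.

Now we prove sufficiency. In case 1), let $\chi$ correspond to an invariant form. Then $\ker\chi$ is invariant and contains all $t_\alpha$. The triples that have a representative with all $u_i\in\ker\chi$ form a complement.

If $s=0$, then $W(\Gamma)=M\rtimes A$. If $s=1$, the triple
\[
\iota=((t_1,\ldots,t_q,0,0)+T,\ (q+1\ \,q+2),\ \id)
\]
inverts every element of the support. So it is central, and $W(\Gamma)=(M\rtimes A)\times\langle\iota\rangle$. In both cases it suffices to find an $A$-equivariant retraction.

In case 4), take $p=\chi\otimes\id$. In case 2), $A$ permutes the basis $e_1,\ldots,e_q$ of $E$. For one index $i$ in each orbit, choose a functional $\chi_i$ with $\chi_i(h)=1$ that is invariant under the stabilizer of $i$. Transport it along the orbit, and put $p(t\otimes e_i)=\chi_i(t)e_i$. In case 3), $A$ has an orbit of odd length, so some index has a stabilizer $A'$ of odd index. The remaining $e_i$ form a basis of $E$ permuted by $A'$. The same construction gives an $A'$-equivariant retraction, and the sum of its conjugates over $A/A'$ is an $A$-equivariant retraction.
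\end{proof}

For example, let $S=\ZZ_2^2$, $(q,s)=(2,0)$ and $\tau_1\ne\tau_2$, so the Lie algebra is $\Sl_4(\FF)$. Every quadratic form on $S$ takes one of its values exactly once. The group $\Aut\Sigma\cong\ZZ_2^2$ has no fixed point in $S$, so the extension does not split.

Finally, in the excluded case of type $A_2$ in characteristic $3$, $\AAut(\cL)$ is the automorphism group scheme of a Cayley algebra. Over any such field, the fine gradings are the Cartan grading, in the split case, and $\ZZ_2^3$-gradings obtained by doubling (see \cite{EK13,EK18}). The former has Weyl group $W(G_2)$. For the latter, the norm defines a homomorphism $\ZZ_2^3\to\FF^\times/(\FF^\times)^2$, which determines the graded algebra. The Weyl group is its stabilizer in $\GL_3(2)$.

\section{Series $B$, $C$ and $D$}\label{se:BCD}

Here $\KK=\FF$. By \eqref{eq:transfer}, Theorem \ref{th:main} gives the Weyl group of every fine grading, over any field, in all types except $D_4$. We spell out two cases.

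In series $B$, the group scheme $\AAut(\cL)$ is the special orthogonal group of a quadratic space of odd dimension. Every grading comes from a grading on this space, so $\cD=\FF$ and $d_i\in\FF^\times$.

\begin{theorem}\label{th:B}
Let $\mathrm{char}\,\FF\ne2$ and let $\Gamma$ be a fine grading in series $B$. Let $m_1,\ldots,m_\ell$ be the multiplicities of the square classes among $d_1,\ldots,d_q$. Then
\[
W(\Gamma)\cong\sg(m_1)\times\cdots\times\sg(m_\ell)\times W(s).
\]
\end{theorem}

\begin{proof}
Condition \eqref{eq:P} says that $d_{\pi(i)}=\lambda d_i$ modulo squares, for a fixed $\lambda$ and all $i\le q$. Since $q$ is odd, the product of these equations shows that $\lambda$ is a square.
\end{proof}

For real forms in series $C$ and $D$, case (R) holds. Here $T=\ZZ_2^{2r}$, and $\cD$ is a matrix algebra over $\RR$ or $\HH$. Accordingly, $\Ort(T,\mu)$ is $\Ort^+_{2r}(2)$ or $\Ort^-_{2r}(2)$.

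\begin{theorem}\label{th:CD}
Let $\Gamma=\GM$ be fine over $\RR$, with $\KK=\RR$. Let $f$ be the number of definite indices, and let $2^a$ be the order of the subgroup generated by the $t_it_j$, $i,j\le q$. Then the group $W(\Gamma)$, given by Theorem \ref{th:split_e}, has a normal subgroup $M\cong\ZZ_2^b$ with quotient $A\times W(s)$ as in Theorem \ref{th:real}, where
\[
b=2r(q+s-1)-q+a+\begin{cases}1&\text{if $q>0$ and $f=0$},\\ f&\text{otherwise}.\end{cases}
\]
In types other than $D_4$, this is the Weyl group of the corresponding grading on $\cL$.
\end{theorem}

\begin{proof}
Only $b$ has to be computed, and the case $q=0$ is clear. Let $q>0$. The homomorphism $(u_i)\mapsto(\nu_i(u_i))_{i\le q}$ maps $T^{q+s}$ onto the group of the $2^{q-f}$ sign vectors that equal $1$ at the definite indices. There are $2^{a+1}$ vectors $(\lambda\chi(t_i))_{i\le q}$. If $f=0$, all of them lie in this image. If $f>0$, half of them do, because all definite indices have the same $t_i$. Now apply part 1) of Theorem \ref{th:real}.
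\end{proof}

For instance, on a compact form we have $s=0$ and all $d_i$ are equal and definite, so $W(\Gamma)\cong T^{q-1}\rtimes(\sg(q)\times\Ort(T,\mu))$.

\section{Type $D_4$}\label{se:D4}

Let $\mathrm{char}\,\FF\ne2$. We recall some facts from \cite{E10,EK15}. The group scheme $G=\AAut(\So_8(\Fb))$ is smooth, and $G/G^\circ=\sg(3)$ permutes the three end nodes of the Dynkin diagram. The stabilizer $G_1$ of the first node is the automorphism group of $M_8(\Fb)$ with an orthogonal involution. A grading has \emph{Type I, II or III} if the image of $Q=\Diags(\Gamma)$ in $\sg(3)$ has order $1$, $2$ or $3$, respectively.

Type III does not occur in characteristic $3$. In other characteristics, there are two conjugacy classes of outer automorphisms $\sigma$ of order $3$. In the first, $\sigma$ is a diagram automorphism, with centralizer $G_2$ in $G^\circ$, and $G_2\times\sg(3)\subset G$. In the second, the centralizer is $\PGL_3$, and the nontrivial eigenspaces are the symmetric cube of the natural module and its dual. There are three fine gradings of Type III. They have $Q=\langle\sigma\rangle\times Q_0$, where $Q_0$ is one of the two maximal quasitori of $G_2$ (a torus or $\ZZ_2^3$), or the unique finite maximal quasitorus $\ZZ_3^2$ of $\PGL_3$.

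\subsection{Fine gradings over algebraically closed fields}

The group $G_1$ has fifteen conjugacy classes of maximal diagonalizable subgroupschemes. We label them by $(r,q,s)$, where $T=\ZZ_2^{2r}$. For $r=1$ we also record $\Sigma$, writing $x,y,z$ for the three elements with $\eta=1$; the twisted action permutes them in all possible ways. Eleven of the classes appear in rows 1--11 below. The other four are
\[
(2,2,0),\quad(1,0,2),\quad(2,0,1),\quad(3,1,0),
\]
with character groups $\ZZ_2^3\times\ZZ_4$, $\ZZ^2\times\ZZ_2^2$, $\ZZ\times\ZZ_2^4$ and $\ZZ_2^6$. The Weyl groups relative to $G_1$ are given by \cite[Theorem 3.12]{EK12} or by Theorem \ref{th:split_e}.

\begin{theorem}\label{th:D4}
Up to equivalence, the fine gradings on $\So_8(\Fb)$ and their Weyl groups $\sW$ are as follows, with rows 12--14 omitted in characteristic $3$. In each case $Q$ is its own centralizer in $G$.
\[
\begin{array}{r|c|l|l|l}
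&\text{Type}&(r,q,s),\ \Sigma&U&\sW\\\hline
1&\mathrm{II}&(0,8,0)&\ZZ_2^7&\sg(8)\\
2&\mathrm{II}&(0,6,1)&\ZZ\times\ZZ_2^5&\sg(6)\times W(1)\\
3&\mathrm{II}&(0,4,2)&\ZZ^2\times\ZZ_2^3&\sg(4)\times W(2)\\
4&\mathrm{II}&(0,2,3)&\ZZ^3\times\ZZ_2&\sg(2)\times W(3)\\
5&\mathrm{II}&(1,2,1),\ xy&\ZZ\times\ZZ_2\times\ZZ_4&\ZZ_2^5\rtimes\ZZ_2\\
6&\mathrm{II}&(1,4,0),\ xxxy&\ZZ_2^3\times\ZZ_4&\ZZ_2^6\rtimes\sg(3)\\
7&\mathrm{II}&(1,4,0),\ xxyz&\ZZ_2\times\ZZ_4^2&\ZZ_2^6\rtimes\ZZ_2^2\\
8&\mathrm{I}&(1,4,0),\ xxyy&\ZZ_2^3\times\ZZ_4&\ZZ_2^6\rtimes W(2)\\\hline
9&\mathrm{I}&(0,0,4)&\ZZ^4&W(F_4)\\
10&\mathrm{I}&(1,2,1),\ xx&\ZZ\times\ZZ_2^3&(\ZZ_2^3\rtimes\sg(4))\times\ZZ_2\\
11&\mathrm{I}&(1,4,0),\ xxxx&\ZZ_2^5&\ZZ_2^4\rtimes(W(F_4)/\{\pm1\})\\
12&\mathrm{III}&&\ZZ^2\times\ZZ_3&\ZZ_3\rtimes(W(G_2)\times\ZZ_2)\\
13&\mathrm{III}&&\ZZ_2^3\times\ZZ_3&\GL_3(2)\times\ZZ_2\\
14&\mathrm{III}&&\ZZ_3^3&\ZZ_3^2\rtimes\GL_2(3)
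\end{array}
\]
\end{theorem}

\begin{proof}
\emph{Type II.} For each of the fifteen groups, the elements are represented by the isometries $\diag(\lambda_1,\ldots,\lambda_k)\otimes X_t$, where $\lambda_i\lambda_{i'}=\beta(t,t_i)$ \cite[Proposition 3.4]{EK12}. The determinant is $\lambda_1\cdots\lambda_q$ for $r=0$, it is $\beta(t,t_1\cdots t_q)$ for $r=1$, and it is $1$ for $r\ge2$. So the groups of Type II are those in rows 1--7. Each of them fixes exactly one node. Any element of $G$ that normalizes one of them, or conjugates one to another, must therefore lie in $G_1$. This settles rows 1--7.

A quasitorus $Q\subset G^\circ$ has three projective representations of dimension $8$, one for each node. Let $b_1,b_2,b_3$ be their commutation factors. They are obtained by applying the three nontrivial characters of the center of $\mathrm{Spin}_8$ to commutators of lifts, so $b_j^2=b_1b_2b_3=1$. The rank of $b_j$ is the dimension of the group $T$ at the $j$-th node.

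\emph{Three groups that are not maximal.} Let $Q'$ be the group $(0,q,s)$ with $q=4$, $6$ or $8$, and let $Q=Q'\cap G^\circ$. Then $Q$ has dimension $s$ and $2^{q-2}$ components. It is generated by a torus and the even sign changes of $q$ orthonormal vectors. The latter lift to the even products $e_I$ in the Clifford algebra, with commutators $(-1)^{|I\cap J|}$. Hence $b_2$ has rank $q-2$.

Conjugate $Q$ so that the second node becomes the first. By Section \ref{se:inv}, the conjugate lies in a group with label $(r',q',s')$, where $2r'=q-2$ and $s'\ge s$. For $q=4,6,8$ we have $q'+2s'=4,2,1$ and $s=2,1,0$. So the label is $(1,0,2)$, $(2,0,1)$ or $(3,1,0)$, respectively. This group has the same dimension and number of components as $Q$, so it equals the conjugate of $Q$. Therefore these three groups are not maximal in $G$.

\emph{The other five groups of Type I.} For these, the pairs (dimension, number of components) are $(4,1)$, $(1,8)$ and $(0,32)$. If such a group $Q$ were properly contained in a maximal $Q'$, then $Q=Q'\cap G^\circ$. So $Q'$ would have Type II or III, the same dimension, and two or three times as many components. There is no such group in rows 1--7 and 12--14. Thus all five are maximal, and each $G$-conjugate of one of them is $G_1$-conjugate to one of them.

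Consider row 8, where the natural module is a sum of four orthogonal planes. Let $f_i\in Q$ change the sign of the $i$-th plane. It lifts to the volume element of that plane. Hence, for $g=\diag(\lambda_j)\otimes X_t$, both $b_2(g,f_i)$ and $b_3(g,f_i)$ equal the determinant of $g$ on this plane. This determinant is $\beta(t,wt_i)$, where $w$ is the element with $\eta(w)=-1$. Since $wx$ and $wy$ form a basis of $T$, the forms $b_2$ and $b_3$ have rank at least $4$. So at the other two nodes this group has label $(2,2,0)$; this recovers the equivalence found in \cite{E10}. The first node is the only one with $r=1$, so the normalizer lies in $G_1$. This settles row 8.

Row 9 is the Cartan grading. In rows 10 and 11, the character group distinguishes $Q$ among the five, so the normalizer of $Q$ is transitive on the nodes. An element that centralizes $Q$ and fixes a node therefore lies in $Q$, by Theorem \ref{th:split_e}. No centralizing element permutes the nodes cyclically, since this would give $b_1=b_2=b_3=1$. Thus $Q$ is its own centralizer, and the Weyl group relative to $G_1$ has index $3$ in $\sW$. This gives $|\sW|=3\cdot128$ in row 10 and $|\sW|=3\cdot3072$ in row 11.

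In row 10 there is a unique component of dimension $3$, and its degree is an element of order $2$ in $T$. The stabilizer of this element in $\Aut(U)$ is the group in the table. Its order is $384$, so it equals $\sW$.

In row 11, let $\TT$ be the maximal torus of rotations of the four planes. Then $Q=\TT_{[2]}\times\langle\omega\rangle$, where $\omega$ inverts $\TT$. Since $t\omega t^{-1}=t^2\omega$, every automorphism of the root system has a representative that commutes with $\omega$. These automorphisms form $W(F_4)$, which acts on $\TT_{[2]}$ with kernel $\{\pm1\}$. The elements of $\TT_{[4]}$ give the normal subgroup $\ZZ_2^4$. The resulting group has order $16\cdot576=|\sW|$.

\emph{Type III.} Each $Q_0$ is its own centralizer in $G_2$ or $\PGL_3$, so $Q$ is its own centralizer in $G$. In characteristic $0$ the Weyl groups were described in \cite{Yu2}; the following argument does not depend on the characteristic. It uses the Weyl groups for $G_2$ and $\PGL_3$ from \cite{EK12a}.

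In row 13, $G_2\times\sg(3)$ induces all of $\Aut(U)$.

In row 12, let $\TT$ be the centralizer of $Q_0$ in $G^\circ$, a maximal torus. The normalizer of $Q$ normalizes $\TT$. Its image in $W(D_4)\rtimes\sg(3)$ normalizes $\langle\sigma\rangle$, so this image is $W(G_2)\times\sg(3)$, and it is realized in $G_2\times\sg(3)$. An element $t\in\TT$ normalizes $Q$ if and only if $t\sigma(t)^{-1}\in Q_0$, and then it multiplies $\sigma$ by this element. In the coordinates given by the simple roots, with the central node last, the elements so obtained are $(c,c,c,1)$, $c^3=1$. They give the factor $\ZZ_3$.

In row 14, all $18$ elements of $Q\setminus Q_0$ have centralizer $\PGL_3$, because $\ZZ_3^2$ is not a maximal quasitorus of $G_2$. Hence $\sW$ is transitive on them, with stabilizer $\SL_2(3)$. So $\sW$ has index $2$ in the stabilizer of $Q_0$ in $\GL(Q)$. It is therefore the kernel of the determinant on $Q/Q_0$, on $Q_0$, or on $Q$. Transitivity excludes the first case. In the second case, some element would invert $\sigma$ and centralize $Q_0$. It would preserve the commutation factor of $Q_0$, so it would act on $\PGL_3$ by an inner automorphism, while interchanging two nonisomorphic modules. Thus $\sW$ is the stabilizer of $Q_0$ in $\SL(Q)$.
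\end{proof}

\begin{remark}
The case $(3,1,0)$ is easy to see directly. The skew Pauli matrices of size $8$ are, up to sign, the $\gamma_i$ and $\gamma_i\gamma_j$ for seven anticommuting matrices $\gamma_1,\ldots,\gamma_7$. Up to scalars, they multiply as the elements $E_{ij}-E_{ji}$. So this $\ZZ_2^6$-grading on $\So_8$ is equivalent to the one in row 1.
\end{remark}

\subsection{Weyl groups over other fields}

Let $\cL$ be of type $D_4$ over $\FF$. If a node is fixed by the Galois group, then its stabilizer is defined over $\FF$. By descent, it equals $\AAut(\cR,\vphi)$ for a central simple algebra $\cR$ of degree $8$ with an orthogonal involution.

\begin{theorem}\label{th:D4forms}
Let $\mathrm{char}\,\FF\ne2$ and let $\Gamma$ be a fine grading on $\cL$.
\begin{enumerate}
\item[1)] Suppose that $\Gamma$ has Type II or that $\Gamma_\Fb$ is in row 8. Then $\Gamma$ comes from a fine grading on some $(\cR,\vphi)$ with the same Weyl group. This group is given by Theorem \ref{th:main}, and by Theorem \ref{th:split_e} if $\Gamma$ is absolutely fine.
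\item[2)] Suppose that $\Gamma_\Fb$ is in rows 9--14. Then it has an $\FF$-form $\Gamma^0$ with $W(\Gamma^0)=\sW$. The grading $\Gamma$ is the twist of $\Gamma^0$ by a unique $\xi\in\Ext(U,\FF^\times)$, and $W(\Gamma)$ is the stabilizer of $\xi$ in $\sW$.
\item[3)] If $\FF$ is real closed, then $\Gamma$ is absolutely fine. In rows 1--8, Theorem \ref{th:CD} applies. The remaining equivalence classes are the following:
\end{enumerate}
\[
\begin{array}{l|l}
U&\text{real form and }|W(\Gamma)|\\\hline
\ZZ^4&\So_{4,4}\colon1152\\
\ZZ\times\ZZ_2^3&\So_{4,4}\colon384,\quad\So_{6,2}\colon128,\quad\So_{4,4}\colon96\\
\ZZ_2^5&\So_{8,0}\colon9216,\quad\So_{4,4}\colon3072,\quad\So_{6,2}\colon768,\quad\So_{4,4}\colon576\\
\ZZ^2\times\ZZ_3&\So_{5,3}\colon72\\
\ZZ_2^3\times\ZZ_3&\So_{7,1}\colon336,\quad\So_{5,3}\colon48
\end{array}
\]
\end{theorem}

\begin{proof}
1) The grading singles out a node: the one fixed by $Q$, or the one with $r=1$. This node is fixed by the Galois group and by $\Aut(\Gamma)$, so the Weyl group can be computed in its stabilizer. The last assertion follows from Remark \ref{rm:abs}.

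2) By Lemma \ref{lm:twist}, we need a fixed point of $\sW$ in $\cF$. In row 9, $\cF$ is a single point.

In rows 10 and 11, take $\cD=M_2(\FF)$ with the Pauli grading and the transpose, and all $d_i=1$. Then all $\nu_i$ are trivial, and the automorphism interchanging the two symmetric generators of $\cD$ is a similitude. By Theorem \ref{th:split_e}, the stabilizer of this point of $\cF$ contains the subgroup of index $3$ in $\sW$. So its orbit has odd length. In a torsor under an elementary $2$-group, the sum of an odd number of points is well defined. The sum of this orbit is a fixed point.

In rows 12 and 13, let $\cC$ be, respectively, the split Cayley algebra with its Cartan grading, or the $\ZZ_2^3$-graded Cayley algebra with a homogeneous basis of elements of norm $1$. In both cases the Weyl group of $\cC$ is realized over $\FF$. The group $\AAut(\cC)\times\sg(3)$ acts on $\So(\cC)$. Let $c$ be a primitive cube root of $1$. Twist by the cocycle that sends the Galois automorphisms inverting $c$ to a fixed transposition. Then $\langle\sigma\rangle$ becomes diagonalizable, while $\Aut(\cC)$ and the transposition remain rational. In row 12, the element $(1,c,c^2,1)\in\TT$ also becomes rational, where the transposition interchanges the second and third coordinates. It generates the factor $\ZZ_3$. So this form has Weyl group $\sW$.

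In row 14, $\Ext(U,\FF^\times)$ is a direct sum of copies of the $\sW$-module $Q$, so it suffices to show that $H^1(\sW,Q)=0$. Let $R\cong Q_0$ be the normal subgroup $\ZZ_3^2$ of $\sW$. Then $Q^R=Q_0$, and $H^1(\GL_2(3),Q_0)=0$ because of the central element $-1$. There is an exact sequence of $\SL_2(3)$-modules
\[
\ZZ_3\to\End(Q_0)\to H^1(R,Q)\to Q_0^*,
\]
in which the image of the first map consists of the scalars. Take invariants under the quaternion subgroup of $\SL_2(3)$, which has order prime to $3$ and is absolutely irreducible on $Q_0$. We find that $H^1(R,Q)$ has no nonzero invariants. The inflation-restriction sequence gives $H^1(\sW,Q)=0$.

3) By \cite{EK18}, there are three fine real gradings of Type III. They have $U=\ZZ_2^3\times\ZZ_3$ on $\So_{7,1}$ and $\So_{5,3}$, and $U=\ZZ^2\times\ZZ_3$ on $\So_{5,3}$. So they are absolutely fine.

For Types I and II, some node is fixed both by $Q$ and by complex conjugation. At any such node, $\Gamma$ is a fine grading in case (R), with $t_1\ne t_2$ if $(q,s)=(2,0)$. So $Q_\CC$ is one of the fifteen maximal groups in the stabilizer of that node. Suppose it is one of the three that are not maximal in $G$. Its centralizer induces a transposition of the nodes, but no $3$-cycle, since $b_1\ne1$. So the centralizer fixes a unique node, and complex conjugation fixes that node too. But $Q_\CC$ is not maximal in the stabilizer of that node, a contradiction.

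The table lists the orbits of $\sW$ on $\Ext(U,\RR^\times)=\Hom(U_{[2]},\{\pm1\})$. Their lengths are $1,3,4$ in row 10, they are $1,3,12,16$ in row 11, and they are $1,7$ in row 13. In row 13, the fixed point constructed in 2) lies on $\So_{7,1}$.

To locate the orbits in rows 10 and 11, we apply Theorem \ref{th:CD} at one node. In row 11, take $\cD=M_2(\RR)$ with $(|I_+|,|I_-|)=(4,0)$, $(2,2)$, $(3,1)$ or $(0,0)$, or take $\cD=\HH$. The Lie algebras are $\So_{8,0}$, $\So_{4,4}$, $\So_{6,2}$, $\So_{4,4}$ and $\So^*_8\cong\So_{6,2}$. The orbits under the subgroup of index $3$ have lengths $1,3,4,16,8$. In row 10, the choices $(2,0)$, $(1,1)$, $(0,0)$ and $\cD=\HH$ give $\So_{6,2}$, $\So_{4,4}$, $\So_{4,4}$ and $\So_{6,2}$, with lengths $1,1,4,2$. The Lie algebra is constant along each $\sW$-orbit, and the table follows.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[DMV10]{DMV} C. Draper, C. Mart\'{\i}n and A. Viruel, \emph{Fine gradings on the Lie algebra $\mathfrak{d}_4$}, Forum Math. \textbf{22} (2010); arXiv:0804.1763.

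\bibitem[Eld10]{E10} A. Elduque, \emph{Fine gradings on simple classical Lie algebras}, J. Algebra \textbf{324} (2010); arXiv:0906.0655.

\bibitem[EK12a]{EK12a} A. Elduque and M. Kochetov, \emph{Weyl groups of fine gradings on matrix algebras, octonions and the Albert algebra}, J. Algebra \textbf{366} (2012).

\bibitem[EK12b]{EK12} A. Elduque and M. Kochetov, \emph{Weyl groups of fine gradings on simple Lie algebras of types $A$, $B$, $C$ and $D$}, Serdica Math. J. \textbf{38} (2012); arXiv:1109.3540.

\bibitem[EK13]{EK13} A. Elduque and M. Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem[EK15]{EK15} A. Elduque and M. Kochetov, \emph{Gradings on the Lie algebra $D_4$ revisited}, J. Algebra \textbf{441} (2015); arXiv:1412.5076.

\bibitem[EK18]{EK18} A. Elduque and M. Kochetov, \emph{Gradings on the simple real Lie algebras of types $G_2$ and $D_4$}, J. Algebra \textbf{512} (2018); arXiv:1803.10949.

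\bibitem[EKR22]{EKR} A. Elduque, M. Kochetov and A. Rodrigo-Escudero, \emph{Gradings on associative algebras with involution and real forms of classical simple Lie algebras}, J. Algebra \textbf{590} (2022); arXiv:2105.13666.

\bibitem[KMRT98]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Colloq. Publ. 44, Amer. Math. Soc., 1998.

\bibitem[KY26]{KY} M. Kochetov and V. Yadav, \emph{Gradings by cyclic groups on classical simple Lie algebras in prime characteristics}, arXiv:2608.05023.

\bibitem[Rod20]{R20} A. Rodrigo-Escudero, \emph{Fine gradings and automorphism groups on associative algebras}, arXiv:2007.13426.

\bibitem[Ste61]{St} R. Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. \textbf{11} (1961), 1119--1129.

\bibitem[Yu14a]{Yu1} J. Yu, \emph{Maximal abelian subgroups of compact matrix groups}, arXiv:1403.2675.

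\bibitem[Yu14b]{Yu2} J. Yu, \emph{Maximal abelian subgroups of Spin groups and some exceptional simple Lie groups}, arXiv:1403.2679.

\end{thebibliography}

\end{document}
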